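\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\runin}[1]{\medskip\noindent{\em #1}}
\begin{document}

\title{Exact Limits on Taming Explosive Growth by Dynamic Random Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that random rewiring can suppress blow-ups in a ring of $N$ nonlinearly coupled Van der Pol oscillators. We prove this and determine when it fails. At coupling strength $1/2<\eps<1$, the critical fraction of random links under fast rewiring is exactly $p_c=2-1/\eps$, for every value of the nonlinearity parameter. For $p>p_c$, all oscillators enter a region whose size does not depend on $N$, and remain there up to time $T$ except with probability of order $NTe^{-c/r}$, where $r$ is the mean time between rewirings of a node. For $p<p_c$, large networks with suitable random initial states exceed every amplitude, however fast the links change. For $p_c<p<1$ they do the same when $r\gg1/\ln N$, so $1/\ln N$ is the rewiring time-scale required for control. Frozen random links leave the critical coupling at $1/2$. The main step is a bound on the averaged network that holds for all initial states and is uniform in $N$.
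\end{abstract}

\maketitle

Oscillator networks with links that change in time can behave very differently from any of their instantaneous configurations \cite{review}. Choudhary, Kohar and Sinha \cite{cks} found a striking example. A ring of Van der Pol oscillators, coupled through their velocity fields, blows up at strong coupling. Yet their simulations stayed bounded when enough links were repeatedly redirected to random sites, in the small-world manner \cite{ws}. They estimated the necessary fraction of random links numerically, and attributed the effect to the coupling terms averaging out. Explosive growth has since also been controlled by linear augmentation \cite{aug}. We know of no proof of the original effect, and no formula for its threshold.

Rapidly switched networks are known to follow their averaged equations \cite{blink,stilwell}. Deviations have probability exponentially small in the switching rate \cite{hbb,du}, and the dependence on network size has been tracked for confined diffusing particles \cite{barre}. Recent work treats averaging for processes that may explode \cite{kagan}, and synchronization at intermediate switching rates \cite{jeter}. These theories transfer properties of the averaged system to the switched one. They do not tell us whether the averaged system is bounded, which is the central difficulty here. Nor do they tell us how fast the switching {\em must} be.

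In this work we answer both questions. Let $p$ be the fraction of random links, $\eps$ the coupling strength, $r$ the rewiring time and $N$ the system size. Our central result is that, beyond the static threshold $\eps=1/2$, {\em taming is governed by two conditions: $p$ must exceed $2-1/\eps$, and $r$ must be at most of order $1/\ln N$}. The statements are given first, and complete proofs follow in the Methods section.

\head{Results}

We consider the directed model of Ref.~\cite{cks}, with $N\ge3$ nodes, states $X_i=(x_i,y_i)$ and local dynamics
$$F(x,y)=\big(y,\ \mu(1-x^2)y-x\big),\qquad \mu>0 .$$
Node $i$ has two links, pointing to sites $j_1$ and $j_2$, and obeys
\begin{equation}
\dot X_i=F(X_i)+\frac{\eps}{2}\big[F(X_{j_1})+F(X_{j_2})-2F(X_i)\big],\qquad 0<\eps\le1 .
\label{model}
\end{equation}
We write this as $\dot X=M(t)F(X)$. The matrix $M(t)$ has non-negative entries and unit row sums.

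When a node draws its links, each link independently points to a uniformly chosen site with probability $p$. Otherwise it points to its own ring neighbour, $i-1$ for the first link and $i+1$ for the second. All nodes draw at time $0$. At each of the ticks $h,2h,\dots$, each node redraws with probability $p_r$. These choices are independent of each other and of the initial state. The {\em rewiring time} is
$$r=h/p_r .$$
This rule covers periodic switching ($p_r=1$), probabilistic switching ($0<p_r<1$) and frozen links ($p_r=0$, $r=\infty$).

We put $|X_i|=\max(|x_i|,|y_i|)$ and $\|X\|=\max_i|X_i|$. The {\em amplitude} is $A(T)=\sup_{t\le T}\|X(t)\|$, with $A(T)=\infty$ if the solution has ceased to exist by time $T$.

The coupling terms do not average to zero. The mean of $M(t)$ is
\begin{equation}
\bar M=(1-\eps)I+\eps(1-p)P+\eps p\,\Pi ,
\label{mean}
\end{equation}
where $P$ averages over the two ring neighbours and $\Pi$ averages over all sites. For even $N$, the alternating pattern $X_i=(-1)^iS$ is invariant under the averaged equation $\dot X=\bar MF(X)$, and it obeys
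\begin{equation}
\dot S=\gamma F(S),\qquad \gamma=1-\eps(2-p).
\label{gamma}
\end{equation}
When $\gamma<0$ this is the oscillator {\em run backwards in time}, so states outside the limit cycle escape.

The hard part is to show that there is no other route to infinity when $\gamma>0$. The damping is negative whenever $|x_i|<1$, however large the velocity. The usual Li\'enard variables are of no direct use, since $\dot x_i\ne y_i$. Further, an energy bound controls only an average over sites, and would leave room for a single amplitude of order $\sqrt N$. The following result overcomes these obstacles.

\begin{proposition}\label{prop}
Let $M=M_{\rm loc}+\beta\Pi$ be a constant matrix, where $\beta\ge0$ and the entries $m_{ij}$ of $M_{\rm loc}$ satisfy, for some $\gamma>0$ and all $i$,
$$m_{ii}-\sum_{j\ne i}|m_{ij}|\ge\gamma,\qquad \sum_j|m_{ij}|+\beta\le1 .$$
If $\beta>0$, assume that $M_{\rm loc}$ is symmetric. There is a constant $R_*$ depending only on $\mu,\gamma$, and for each $R_0$ there are $R_1,T_1$ depending only on $\mu,\gamma,R_0$, with the following property. Every solution of $\dot X=MF(X)$ with $\|X(0)\|\le R_0$ exists for all $t\ge0$ and satisfies
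\begin{equation}
\|X(t)\|\le R_1\quad(t\ge0),\qquad \|X(t)\|\le R_*\quad(t\ge T_1).
\label{absorb}
\end{equation}
\end{proposition}

The matrix $\bar M$ has this form, with $\beta=\eps p$ and with $\gamma$ as in Eqn.~\ref{gamma}. This leads to our main theorem.

\begin{theorem}\label{tame}
Let $\gamma=1-\eps(2-p)>0$. There is a constant $R_*$ depending only on $\mu,\gamma$, and for each $R_0$ there are positive constants $R_1,T_1,C,c$ depending only on $\mu,\gamma,R_0$, such that the following holds for all $N\ge3$, $r\le1$ and $T>0$. If $\|X(0)\|\le R_0$, then with probability at least
$$1-CN(1+T)e^{-c/r}$$
the solution of Eqn.~\ref{model} satisfies $\|X(t)\|\le R_1$ for $0\le t\le T$, and $\|X(t)\|\le R_*$ for $T_1\le t\le T$.
\end{theorem}

In particular, if $r\le\min\{1,c/(3\ln N)\}$, every oscillator is confined up to time $e^{c/(3r)}$, except with probability $2Ce^{-c/(3r)}$. The theorem needs no assumption of synchronization, weak nonlinearity or small initial data.

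\head{Failure of Taming in Large Networks}

We now show that both conditions are needed. We take the initial states of the nodes to be independent, with a common law. We call this law {\em admissible} if it has bounded support, is symmetric under $X_i\to-X_i$, and its support contains a point $S^0$ outside the limit cycle. The uniform law on a large enough square centred at the origin is an example.

\begin{theorem}\label{fail}
Let $p<1$ and $\eps>1/2$, and fix an admissible law. For every $R$ there are positive constants $T,C,c,N_0$, independent of $N$, $h$ and $p_r$, such that for $N\ge N_0$ and every $r\in(0,\infty]$:

{\rm(a)} $\Prob\big(A(T)\le R\big)\le\exp\big(-cNe^{-C/r}\big)$.

{\rm(b)} If also $\eps(2-p)>1$, then $\Prob\big(A(T)\le R\big)\le C/\sqrt{\ln N}$.

\noindent If $S^0$ can be chosen with $x\ge2$ and $y\le-1/\mu$, then $T$ can be chosen independently of $R$.
\end{theorem}

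Consider then $N\to\infty$ with admissible initial states, $1/2<\eps<1$ and $p<1$. Theorems \ref{tame} and \ref{fail} show that the critical fraction of random links is
\begin{equation}
p_c=2-\frac1\eps,\qquad\mbox{equivalently}\qquad \eps_c=\frac1{2-p}.
\label{pc}
\end{equation}
With probability tending to one, we have:
\begin{enumerate}
\item If $p>p_c$ and $r\ln N\to0$, the network is confined for a time exponentially long in $1/r$.
\item If $p>p_c$ and $r\ln N\to\infty$, the amplitude exceeds any given level within a fixed time. The cause is a short stretch of the ring that happens to keep its regular links.
\item If $p<p_c$, the amplitude exceeds any given level within a fixed time, whatever the rewiring time.
\end{enumerate}
The threshold is also exact at each fixed even $N$. For $p<p_c$ and the initial state $X_i=(-1)^iS^0$, any given amplitude is exceeded with probability tending to one as $r\to0$ (see Methods).

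The parameter values $\eps=0.6$, $p=0.8$, for which Ref.~\cite{cks} displays bounded orbits, lie well above $p_c=1/3$. That work also reports the fits $\eps_c\sim(p\,p_r)^{0.12}$ and $p_c\sim p_r^{-1}$ for probabilistic switching. These may describe the sizes and initial states simulated, but they are not the limiting laws. In the fast regime $p_r$ drops out of Eqn.~\ref{pc}. It enters our bounds only through $r=h/p_r$.

\head{Frozen Links and Finite-Time Blow-up}

Next we ask whether spatial randomness helps by itself, and whether switching can exclude a singularity altogether.

\begin{theorem}\label{frozen}
{\rm(a)} Let $\eps<1/2$. For every frozen choice of links, Eqn.~\ref{absorb} holds with constants independent of $N$ and of the links. Under rewiring, every solution exists for all time.

{\rm(b)} Let $1/2<\eps<1$ and $p>0$. For every $N\ge3$ and $r\in(0,\infty]$ there is a non-empty open set of initial states from which the solution becomes infinite in finite time with positive probability.
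\end{theorem}

Combining part (a) with Theorem \ref{fail}(a) at $r=\infty$, the critical coupling of a large frozen network is exactly $1/2$ for every $p<1$. So {\em the entire gain from $1/2$ to $1/(2-p)$ is due to the motion of the links}. Part (b) shows that the boundedness observed in Ref.~\cite{cks} cannot hold with probability one. Switching makes blow-up exponentially unlikely on a given time interval, but never impossible.

\head{Generality of the threshold}

Theorem \ref{tame} remains true when $P$ is any symmetric stochastic matrix, so the ring may be replaced by a lattice or any regular graph. It also holds for heterogeneous parameters $\mu_i$ in a fixed interval $[\mu_-,\mu_+]\subset(0,\infty)$. Forbidding self-links only lowers $\gamma$ by $\eps p/(N-1)$ in that theorem.

The other local dynamics simulated in Ref.~\cite{cks} can be treated as well. Theorems \ref{tame}, \ref{fail} and \ref{frozen}(a) hold for Stuart-Landau oscillators,
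$$F(z)=(1+i\omega-|z|^2)z ,$$
with $T$ independent of $R$ in Theorem \ref{fail}. They therefore have the same critical fraction. Theorems \ref{tame} and \ref{frozen}(a) hold for FitzHugh-Nagumo oscillators,
$$F(x,y)=\big(x-x^3/3-y+I,\ \Phi(x+a-by)\big),\qquad \Phi,b>0 .$$
In both cases the constants depend on the local parameters in place of $\mu$.

\head{Conclusions}

We have proved that dynamic random links tame explosive growth, with an amplitude bound that is independent of the size of the network. The critical fraction of random links is $2-1/\eps$, and the rewiring rate must grow like $\ln N$. Frozen random links do not move the threshold.

Some questions remain open. We have not treated the borderline $p=p_c$, undirected rewiring, or synchronization. Our constants are not optimized, so the scale $1/\ln N$ is determined only up to a factor. Theorem \ref{fail} requires some initial states outside the limit cycle, and it proves that every level is exceeded. An actual singularity is proved only in the setting of Theorem \ref{frozen}(b).

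\head{Methods}

For $z,w\in\mathbb R^N$, products are taken site by site, and
$$\|z\|=\max_i|z_i|,\quad \langle z\rangle=\frac1N\sum_iz_i,\quad \langle z,w\rangle=\langle zw\rangle,\quad |z|_2=\langle z,z\rangle^{1/2}.$$
The symbol $\sigma$ denotes a sign, and ${\rm osc}$ denotes the maximum minus the minimum over a time interval. The constants $C,c>0$ may change from line to line, and never depend on $N$.

\runin{Proof of Proposition \ref{prop}:} Constants in this proof depend only on $\mu,\gamma$ unless we say otherwise. Note that $\gamma\le1$ and $\|Mz\|\le\|z\|$. For any $V\ge\|z\|$ we have $\sigma(Mz)_i\ge m_{ii}\sigma z_i-(m_{ii}-\gamma)V-\beta|\langle z\rangle|$. Since $m_{ii}\le1$, this gives
\begin{equation}
\sigma(Mz)_i\ge\gamma V-(V-\sigma z_i)-\beta|\langle z\rangle| .
\label{dom}
\end{equation}
If $\beta>0$, then $M$ is symmetric, and Gershgorin's theorem gives
\begin{equation}
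\gamma|z|_2^2\le\langle z,Mz\rangle\le|z|_2^2 .
\label{pos}
\end{equation}
In both cases it follows that $M$ is invertible, with $\|M^{-1}z\|\le2\gamma^{-2}\|z\|$. Put $u=M^{-1}x$, $v=M^{-1}y$ and $a_i=\mu(x_i^2-1)$. Then
\begin{equation}
\dot u=y=Mv,\qquad \dot v=-ay-x,\qquad x=Mu ,
\label{uv}
\end{equation}
and $\|\dot x\|\le\|\dot u\|\le\|v\|$. It suffices to bound $u$ and $v$.

\runin{Step 1: the mean square velocity.} Let $\beta>0$, and write $Y=|y|_2$ and $Z=|xy|_2$. We show that, while the solution exists,
\begin{equation}
Y(t)^2\le C\big(1+e^{-\gamma t}Y(0)^2\big).
\label{ms}
\end{equation}
The function $Q=\frac12\langle v,Mv\rangle$ lies between $Y^2/2$ and $Y^2/(2\gamma)$, and
$$\dot Q=\mu Y^2-\mu Z^2-\langle x,y\rangle\le\mu Y^2-\mu Z^2+Z .$$
We construct a correction that cancels the term $\mu Y^2$.

For $\rho\ge1$, let $\chi_i$ be $x_i$ clamped to $[-\rho,\rho]$. Let $D$ be the diagonal matrix with entries $d_i=\max(|x_i|/\rho-1,0)$. If $z+DMz=f$, pairing with $Mz$ gives $\langle z,Mz\rangle\le\langle f,Mz\rangle$. The Cauchy-Schwarz inequality for this form and Eqn.~\ref{pos} then give
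\begin{equation}
|z|_2\le\gamma^{-1/2}|f|_2 .
\label{res}
\end{equation}
So we may define $\zeta$ and $\psi$ by
$$\zeta+DM\zeta=\chi,\qquad \psi=M\zeta .$$

Take a site with $\sigma\zeta_i=\|\zeta\|$. If $\sigma\psi_i\ge0$, then $\|\zeta\|\le\rho$. Otherwise Eqns.~\ref{dom} and \ref{res} give $\gamma\|\zeta\|\le|\zeta|_2\le\gamma^{-1/2}\rho$. Hence, with $k=\gamma^{-3/2}$,
$$\|\psi\|\le\|\zeta\|\le k\rho,\qquad |x_i\psi_i|\le\rho\big(|\psi_i|+|\chi_i-\zeta_i|\big)\le3k\rho^2 .$$
Here we used $|x_i|\le\rho(1+d_i)$ and $d_i\psi_i=\chi_i-\zeta_i$.

The vector $\zeta$ is locally Lipschitz in time. For almost every $t$ we have $\dot\zeta+DM\dot\zeta=\dot\chi-\dot D\psi$, and the $i$th entry on the right is at most $2k|\dot x_i|$ in size. By Eqn.~\ref{res}, $|\dot\zeta-\dot x|_2\le3\gamma^{-2}Y$. At sites with $|x_i|<\rho$ we have $\zeta_i=x_i$ locally in time, and so $\dot\zeta_i=\dot x_i$. At all other sites $|y_i|\le|x_iy_i|/\rho$. Thus $W=\langle y,\zeta\rangle$ satisfies
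\begin{align*}
\dot W&=\langle y,My\rangle+\langle y,\dot\zeta-\dot x\rangle+\langle\dot v,\psi\rangle\\
&\ge\gamma Y^2-\frac{3YZ}{\gamma^2\rho}-\mu k\rho Y-3\mu k\rho^2Z-3k\rho^2 .
\end{align*}
Set $\lambda=(\mu+2)/\gamma$, and fix $\rho$ with $3\lambda/(\gamma^2\rho)\le\sqrt\mu$. Then $H=Q-\lambda W$ satisfies
$$\dot H\le-2Y^2-\mu Z^2+\sqrt\mu\,YZ+C(Y+Z+1)\le-Y^2+C .$$
Since $|W|\le k\rho Y$, we have $Y^2/4-C\le H\le Y^2/\gamma+C$. Hence $\dot H\le-\gamma H+C$, which proves Eqn.~\ref{ms}.

Let $m(t)=|v(t)|_2$ if $\beta>0$, and $m(t)=0$ if $\beta=0$. Then $\beta|\langle v\rangle|$ and $\beta|\langle y\rangle|$ are at most $m$, and
\begin{equation}
m(t)\le C\big(1+e^{-\gamma t/2}R_0\big).
\label{m}
\end{equation}

\runin{Step 2: a bound on displacements.} Consider a time interval of length at most $\tau$ on which $\|v\|\le V$, and let $\rho\ge2$ be arbitrary. Suppose that $|x_i|\ge\rho$ throughout a subinterval $[s,t]$. There $\frac34\mu x_i^2\le a_i\le\mu x_i^2$ and $\dot u_i=-(x_i+\dot v_i)/a_i$. Integrating the term $\dot v_i/a_i$ by parts, and using $|\dot x_i|\le V$, we obtain
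\begin{equation}
\Big|u_i(t)-u_i(s)+\int_s^t\frac{x_i}{a_i}\,dt'\Big|\le\frac4\mu\Big(\frac V{\rho^2}+\frac{V^2(t-s)}{\rho^3}\Big).
\label{slow}
\end{equation}
In particular
$$|u_i(t)-u_i(s)|\le\eta:=\frac4\mu\Big(\frac\tau\rho+\frac V{\rho^2}+\frac{V^2\tau}{\rho^3}\Big).$$
So $u_i$ can move appreciably only while $x_i$ is small. This resembles a reflection problem, and the next argument follows the idea of the oscillation inequalities used there \cite{kw}.

Let $\Omega=\max_i{\rm osc}\,u_i$ on the whole interval. We claim that
\begin{equation}
\gamma\Omega\le2\rho+2\eta+\beta\,{\rm osc}\langle u\rangle .
\label{osc}
\end{equation}
Choose $i$ and $s\le t$ with $|u_i(t)-u_i(s)|=\Omega$. If $|x_i|>\rho$ on all of $[s,t]$, then $\Omega\le\eta$ and we are done. Otherwise let $s'$ and $t'$ be the first and last times in $[s,t]$ at which $|x_i|\le\rho$. The vector $z=u(t')-u(s')$ satisfies $\|z\|\le\Omega$, $|z_i|\ge\Omega-2\eta$ and $|(Mz)_i|\le2\rho$. Eqn.~\ref{dom}, with $\Omega$ in place of $V$, now gives Eqn.~\ref{osc}.

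\runin{Step 3: the largest velocity.} Suppose that $m\le m_0$ from some time $t_0$ on. Whenever $\sigma y_i\ge1$, Eqn.~\ref{uv} gives
\begin{equation}
\sigma\dot v_i\le\mu\|v\|-\mu x_i^2+|x_i|\le\mu\|v\|+\frac1{4\mu}.
\label{growth}
\end{equation}
By Eqn.~\ref{dom}, this applies at every site with $\sigma v_i=\|v\|\ge(m_0+1)/\gamma$. So $\|v\|$ grows at most exponentially. In view of Eqn.~\ref{m}, the solution exists for all time, and on bounded time intervals it is bounded in terms of $R_0$.

Now let $t\ge t_0+1$ and $V=\max_{[t-1,t]}\|v\|$. We claim that there is $V_0=V_0(m_0)$ such that
\begin{equation}
\|v(t)\|\le\max\{V_0,(1-\gamma/4)V\}.
\label{contract}
\end{equation}
Suppose that $V$ is large and $\sigma v_i(t)>(1-\gamma/4)V$. At times when $\sigma v_i\ge(1-\gamma/2)V$, Eqn.~\ref{dom} gives $\sigma y_i\ge\gamma V/4\ge1$, and Eqn.~\ref{growth} gives $\sigma\dot v_i\le(\mu+1)V$. Going backwards from $t$, these inequalities therefore persist for a time $\gamma/(4\mu+4)$. During that time $u_i$ moves by at least $\gamma^2V/(16\mu+16)$. But Eqn.~\ref{osc}, with $\tau=1$ and $\rho=\sqrt V$, bounds this movement by $C(\sqrt V+m_0)$. This is a contradiction for large $V$, and the claim follows.

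Let $B_n$ be the maximum of $\|v\|$ on $[t_0+n,t_0+n+1]$. For $n\ge1$, Eqn.~\ref{contract} gives $B_n\le\max\{V_0,(1-\gamma/4)\max(B_{n-1},B_n)\}$, and hence $B_n\le\max\{V_0,(1-\gamma/4)B_{n-1}\}$. We apply this twice. With $t_0=0$, it bounds $\|v\|$ for all time in terms of $R_0$. With $t_0$ so large that the term containing $R_0$ in Eqn.~\ref{m} is at most one, it shows that $\|v\|\le V_*$ after a time depending on $R_0$. Here $V_*\ge1$ depends only on $\mu,\gamma$.

\runin{Step 4: the largest position.} Now let $\|v\|\le V=V_*$ for $t\ge t_0$, where $t_0$ and $\|u(t_0)\|$ are bounded in terms of $R_0$. Define
$$E=\max\big\{\|u\|^2,\ \Gamma\langle u,Mu\rangle\big\},$$
with $\Gamma=4\gamma^{-3}$ if $\beta>0$ and $\Gamma=0$ if $\beta=0$. We will find constants $E_*,\tau_*$ such that
\begin{equation}
E(t)\le\max\Big\{E_*,\ \max_{[t-\tau_*,t]}E-1\Big\}\qquad(t\ge t_0+\tau_*).
\label{drop}
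\end{equation}
As in Step 3, the maxima $B_n$ of $E$ over successive intervals of length $\tau_*$ then satisfy $B_n\le\max\{E_*,B_{n-1}-1\}$. This will complete the proof.

Suppose that $\xi=|x_i(t)|\ge32V$, and that $x_i$ stays within $\xi/2$ of $x_i(t)$ on $[s,t]$. Eqn.~\ref{slow} with $\rho=\xi/2$ gives
\begin{equation}
x_i(t)\big(u_i(s)-u_i(t)\big)\ge\frac{2(t-s)}{3\mu}-\frac{16V}{\mu\xi}-\frac{32V^2(t-s)}{\mu\xi^2}\ge\frac{t-s-1}{2\mu}.
\label{creep}
\end{equation}
We now assume that $E(t)$ is large, and look for an earlier time $s$ with $E(s)\ge E(t)+1$.

\runin{Case 1: $E(t)=U^2$ with $U=\sigma u_i(t)=\|u(t)\|$.} The choice of $\Gamma$ and Eqn.~\ref{pos} give $\beta|\langle u\rangle|\le\gamma U/2$. So $\gamma U/2\le\sigma x_i(t)\le U$ by Eqn.~\ref{dom}. Take $s=t-1-\mu$. Since $|\dot x_i|\le V$, Eqn.~\ref{creep} applies when $U$ is large. It gives $\sigma u_i(s)\ge U+1/(2U)$, so $E(s)\ge E(t)+1$.

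\runin{Case 2: $\beta>0$ and $E(t)=\Gamma\langle u,Mu\rangle$.} Put $f=\gamma/(2\Gamma)$. At time $t$ we have $|x|_2^2\ge\gamma\langle u,Mu\rangle=2fE$ and $\|x\|^2\le E$. So a fraction at least $f$ of the sites have $x_i(t)^2\ge fE(t)$. Set
$$K=\frac{4+24/\mu}{\gamma},\qquad c_0=\min(\gamma,f/\mu),\qquad \delta=\frac{c_0}{12K^2},$$
and fix $\Lambda_0\ge4V$ with $c_0\Lambda_0^2/2\ge1+1/\mu$.

Consider the scales $\Lambda_j=\Lambda_0(2K/\delta)^j$ for $0\le j<\lceil1/\delta\rceil$. The ranges $(\delta\Lambda_j,2K\Lambda_j)$ are disjoint. So one of these scales, call it $\Lambda$, is such that at most a fraction $\delta$ of the sites have $\delta\Lambda<|x_i(t)|<2K\Lambda$. If $E(t)$ is large enough, a fraction at least $f$ of the sites have $|x_i(t)|\ge2K\Lambda$.

Let $s$ be the latest time in $[t-\Lambda^2,t]$ at which $|u(s)-u(t)|_2=\Lambda$. If there is no such time, let $s=t-\Lambda^2$. On $[s,t]$ we have ${\rm osc}\langle u\rangle\le2\Lambda$. With $\rho=\Lambda$ and $\tau=\Lambda^2$ we have $\eta\le12\Lambda/\mu$, so Eqn.~\ref{osc} gives $\Omega\le K\Lambda$. Thus every $u_i$, and hence every $x_i$, varies by at most $K\Lambda$ on $[s,t]$.

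Write $w=u(s)-u(t)$, and split $\langle x(t),w\rangle$ into three parts.
\begin{itemize}
\item Sites with $|x_i(t)|\le\delta\Lambda$ contribute at least $-\delta K\Lambda^2$.
\item Sites with $\delta\Lambda<|x_i(t)|<2K\Lambda$ contribute at least $-2\delta K^2\Lambda^2$.
\item Eqn.~\ref{creep} applies to the remaining sites, since $2K\Lambda\ge32V$. They contribute at least $[f(t-s)-1]/(2\mu)$.
\end{itemize}
Either $|w|_2=\Lambda$ or $t-s=\Lambda^2$. Therefore
\begin{align*}
\langle u(s),Mu(s)\rangle-\langle u(t),Mu(t)\rangle&=2\langle x(t),w\rangle+\langle w,Mw\rangle\\
&\ge\gamma|w|_2^2+\frac{f(t-s)-1}{\mu}-6\delta K^2\Lambda^2\\
&\ge\frac{c_0\Lambda^2}{2}-\frac1\mu\ \ge\ 1 .
\end{align*}
Since $\Gamma\ge1$, again $E(s)\ge E(t)+1$. This proves Eqn.~\ref{drop}, with $\tau_*=\max\{1+\mu,\max_j\Lambda_j^2\}$. \hfill$\square$

\runin{Averaging over the links:} Given a level $R'$, let $G$ be $F$ evaluated after clamping both coordinates to $[-R',R']$. The field $G$ is odd, bounded by some $B$, and Lipschitz with some constant $L$. Let $\tilde X$ and $\bar X$ solve
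$$\dot{\tilde X}=M(t)G(\tilde X),\qquad \dot{\bar X}=\bar MG(\bar X),$$
with the same initial state as $X$. The solutions $X$ and $\tilde X$ coincide as long as either has norm at most $R'$. The next lemma is a version of the standard fast-switching estimate \cite{blink,hbb}. We prove it because we need constants independent of $N$, and both switching rules.

\begin{lemma}\label{avg}
For $r\le1$, and for any initial state and initial links,
$$\Prob\Big(\sup_{t\le T}\|\tilde X-\bar X\|>1\Big)\le CNe^{-c/r},\qquad \max_i\Ex\sup_{t\le T}|\tilde X_i-\bar X_i|\le C\sqrt r .$$
The constants depend only on $B$, $L$ and $T$.
\end{lemma}

{\em Proof.} Let $N_k=M(t)-\bar M$ for $t\in[kh,(k+1)h)$. Its rows have absolute sum at most $2$. The matrices $\Delta_{k+1}=N_{k+1}-(1-p_r)N_k$ have conditional mean zero, given the past up to tick $k$. Row $i$ of $\Delta_{k+1}$ has absolute sum at most $4$, and at most $2p_r$ unless node $i$ redraws.

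Let $f_k$ be either coordinate of $G(\tilde X(kh))$, so that $\|f_k\|\le B$ and $\|f_{k+1}-f_k\|\le LBh$. Since $hN_k=r(N_k-N_{k+1}+\Delta_{k+1})$, summation by parts gives
$$\sum_{k<n}hN_kf_k=r(N_0f_0-N_nf_n)+r\sum_{k<n}N_{k+1}(f_{k+1}-f_k)+r\sum_{k<n}\Delta_{k+1}f_k .$$
For $nh\le T$, the first two terms on the right have norm at most $Cr$. Each entry of the last term is a martingale in $n$. Its increments are at most $4Br$, and its total conditional variance is at most $20B^2r^2p_rT/h=20B^2rT$.

Freedman's inequality \cite{freedman} states that a martingale starting at zero, with increments at most $a$ in size and total conditional variance at most $s^2$, reaches absolute value $\delta$ with probability at most $2\exp[-\delta^2/(2a\delta+2s^2)]$. Define
$$\xi_i=\sup_{t\le T}\Big|\int_0^t\big[(M-\bar M)G(\tilde X)\big]_i\,dt'\Big| .$$
The integral differs from the sum above by at most $Ch\le Cr$. So Freedman's inequality gives $\Prob(\xi_i>e^{-LT})\le Ce^{-c/r}$, and Doob's inequality gives $\Ex\xi_i\le C\sqrt r$.

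The errors $e_i(t)=\sup_{t'\le t}|\tilde X_i-\bar X_i|$ satisfy
$$e_i(t)\le\xi_i+L\int_0^t\sum_j\bar M_{ij}e_j\,dt' .$$
The matrix $\bar M$ is deterministic and non-negative, with unit row sums. Gronwall's inequality therefore gives $\max_ie_i(T)\le e^{LT}\max_i\xi_i$, and also $\max_i\Ex e_i(T)\le e^{LT}\max_i\Ex\xi_i$. A union bound over $i$ completes the proof. \hfill$\square$

\runin{Proof of Theorem \ref{tame}:} Apply Proposition \ref{prop} to $\bar M$. We may assume that $R_0\ge R_*+1$ and $T_1\ge1$. Let $T_2$ be a multiple of $h$ in $[T_1,T_1+1]$, and take $R'=R_1+1$.

Suppose that $\|X(nT_2)\|\le R_0$, and restart $\tilde X$ and $\bar X$ from this state. Then $\|\bar X\|\le R_1$ from that time on, and $\|\bar X\|\le R_*$ after time $(n+1)T_2$. By Lemma \ref{avg}, except with conditional probability $CNe^{-c/r}$, the solution $\tilde X$ stays within distance $1$ of $\bar X$ on $[nT_2,(n+2)T_2]$. In that case $X=\tilde X$ there. So $\|X\|\le R_1+1$ on this interval, and $\|X\|\le R_*+1\le R_0$ on its second half.

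The argument can thus be repeated from time $(n+1)T_2$. Summing the failure probabilities over $0\le n\le T/T_2$ proves the theorem, after increasing $R_*$, $R_1$ and $T_1$ by one. \hfill$\square$

\runin{The reversed oscillator:} The Van der Pol oscillator has a single equilibrium, and a unique limit cycle, which surrounds it and is stable \cite{perko}. Let $\kappa>0$, and let $\dot S=-\kappa F(S)$ with $S(0)=S^0$ outside the cycle. If this orbit were bounded, the Poincar\'e-Bendixson theorem would make it converge to the cycle, which is repelling for the reversed flow. So it is unbounded.

If $S^0$ has $x\ge2$ and $z=-y\ge1/\mu$, the escape takes a finite time. Indeed, in this region $\dot x=\kappa z$ and $\dot z=\kappa[\mu(x^2-1)z-x]\ge\kappa\mu x^2z/4$. The region is therefore invariant, and $z\ge1/\mu+\mu(x^3-x(0)^3)/12$. Hence $x$ becomes infinite in finite time.

For the rest of the proof of Theorem \ref{fail}, we may enlarge $R$ so that it bounds the support of the initial law. We take $R'=R+1$, and let $T$ be the first time at which $|S|=R+1$. In the case of finite escape time, $T$ is bounded independently of $R$. The next lemma says that a long alternating block follows $S$ whatever happens outside it. Its proof is the iteration familiar from Lieb-Robinson bounds \cite{lr}.

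\begin{lemma}\label{block}
Let $\alpha,\nu\ge0$, with $\alpha+\nu\le1$ and $\kappa=\nu-\alpha>0$. There are $\ell\ge1$ and $\delta>0$ with the following property. Suppose that $|\dot Z_i|\le B$ and $|Z_i(0)-(-1)^iS^0|\le\delta$ for $|i|\le\ell$, and that
$$\dot Z_i=\alpha G(Z_i)+\frac\nu2\big[G(Z_{i-1})+G(Z_{i+1})\big]+\phi(t)\qquad(|i|<\ell),$$
where $\int_0^T|\phi|\,dt\le\delta$. Then $|Z_0(T)|\ge R+\frac12$.
\end{lemma}

{\em Proof.} The functions $(-1)^iS(t)$ solve the same equations on $[0,T]$ with $\phi=0$. Let $e_j(t)=\max_{|i|\le j}|Z_i-(-1)^iS|$. Then $e_j(t)\le2\delta+L\int_0^te_{j+1}\,dt'$ for $j<\ell$, and $e_\ell\le\delta+2BT$. Iterating,
$$e_0(T)\le2\delta e^{LT}+(\delta+2BT)\frac{(LT)^\ell}{\ell!}.$$
This is at most $1/2$ for large $\ell$ and small $\delta$. \hfill$\square$

\runin{Proof of Theorem \ref{fail}:} Choose $\lfloor N/(2\ell+1)\rfloor$ disjoint blocks of $2\ell+1$ consecutive sites. Call a block {\em primed} if its initial states, indexed from its centre, satisfy the condition of Lemma \ref{block}. Both $S^0$ and $-S^0$ lie in the support of the initial law. So the blocks are primed independently, each with a probability $\pi_0>0$.

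(a) Take $\alpha=1-\eps$ and $\nu=\eps$, so that $\kappa=2\eps-1$. The inequality $1-q+qs\ge s^q$ holds for $q\in[0,1]$ and $s>0$. So a given node keeps both links regular throughout $[0,T]$ with probability at least
$$(1-p)^2\big[1-p_r+p_r(1-p)^2\big]^{T/h}\ge(1-p)^{2(1+T/r)} .$$
If every node of a primed block does so, Lemma \ref{block} applies to $\tilde X$ with $\phi=0$, and it follows that $A(T)>R$. These events are independent for different blocks. Hence
$$\Prob\big(A(T)\le R\big)\le\Big[1-\pi_0(1-p)^{2(2\ell+1)(1+T/r)}\Big]^{\lfloor N/(2\ell+1)\rfloor}\le\exp\big(-cNe^{-C/r}\big).$$

(b) Take $\alpha=1-\eps$ and $\nu=\eps(1-p)$, so that $\kappa=\eps(2-p)-1$. The averaged solution $\bar X$ satisfies the equations of Lemma \ref{block} with $\phi=\eps p\langle G(\bar X)\rangle$. Since $G$ is odd and the initial law is symmetric, $\Ex\phi(t)=0$.

The columns of $\bar M$ sum to one. By Gronwall's inequality, changing the initial state of one node changes $\sum_j|\bar X_j(t)|$, and the sum of the sitewise differences, by at most $2Re^{LT}$. It therefore changes $\phi(t)$ by at most $C/N$. The Efron-Stein inequality \cite{es} bounds the variance of a function of independent variables by half the sum of its mean square changes when one variable is resampled. This gives $\Ex|\phi(t)|^2\le C/N$.

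So, except with probability $C/\sqrt N$, we have $\int_0^T|\phi|\,dt\le\delta$ and some block is primed. The centre $i$ of the first primed block then has $|\bar X_i(T)|\ge R+\frac12$. This site is determined by the initial state. Conditionally on that state, Lemma \ref{avg} shows that $|\tilde X_i(T)|>R$ except with probability $C\sqrt r$. Thus, for $r\le1$,
$$\Prob\big(A(T)\le R\big)\le C\big(N^{-1/2}+\sqrt r\,\big).$$

Let $C_1$ be the constant $C$ of part (a), and use the larger of the two times $T$. If $r\le2C_1/\ln N$, the last bound is at most $C/\sqrt{\ln N}$. If $r>2C_1/\ln N$, part (a) gives the bound $\exp(-c\sqrt N)$. \hfill$\square$

For even $N$, $\eps(2-p)>1$ and $X_i(0)=(-1)^iS^0$, the averaged solution on $[0,T]$ is exactly $(-1)^iS(t)$. Lemma \ref{avg} then gives $\Prob(A(T)\le R)\le C\sqrt r$ directly. This is the statement made in the Results for fixed $N$.

\runin{Proof of Theorem \ref{frozen}:} (a) For $\eps<1/2$, every possible value of $M(t)$ satisfies the hypotheses of Proposition \ref{prop} with $\beta=0$ and $\gamma=1-2\eps$. This proves the claim for frozen links. Under rewiring, we apply the proposition between successive ticks.

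(b) Suppose that both links of node $1$ point to node $2$, and both links of node $2$ point to node $1$. This persists throughout $[0,T]$ with probability at least $(p/N)^{4(1+T/r)}$, by the estimate used for Theorem \ref{fail}(a). The pair then evolves on its own. It suffices to find an open set from which it blows up.

Put $\alpha=1-\eps$, $k=\eps/\alpha>1$, $\theta=-y_1/y_2$ and $\Sigma=y_2-y_1$. Choose $0<\theta_0<1/k$ with
$$\eps+\alpha\theta_0<k^2\theta_0(\alpha+\eps\theta_0).$$
This is possible because at $\theta_0=1/k$ the inequality reads $\eps+\alpha^2/\eps<2\eps$. Let $k'=\eps/(\alpha-\eps\theta_0)$, and for a large constant $x_*$ consider the open set
$$0<\theta<\theta_0,\qquad kx_2<x_1<k'x_2,\qquad x_2>x_*,\qquad \Sigma>1 .$$
On its closure $y_2\ge\Sigma/2\ge1/2$, and the equations of motion give
\begin{align*}
\dot x_1&=(\eps-\alpha\theta)y_2,\qquad \dot x_2=(\alpha-\eps\theta)y_2,\\
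\dot\theta&=\mu\big[(\eps+\alpha\theta)x_2^2-\theta(\alpha+\eps\theta)x_1^2\big]+O(x_2),\\
\dot\Sigma&=(2\eps-1)\big[\mu y_2\big(\theta(x_1^2-1)+x_2^2-1\big)-x_1+x_2\big].
\end{align*}
Hence $\dot x_2>0$ and $k\le\dot x_1/\dot x_2\le k'$. For large $x_*$ we also have $\dot\theta>0$ at $\theta=0$, $\dot\theta<0$ at $\theta=\theta_0$, and $\dot\Sigma\ge cx_2^2y_2\ge cx_2^2\dot x_2$. So the set is forward invariant, and in it
$$\dot x_2\ge c\Sigma\ge c'\big(1+x_2^3-x_2(0)^3\big).$$
Thus $x_2$ becomes infinite in finite time. \hfill$\square$

\runin{Other networks and local dynamics:} The proof of Theorem \ref{tame} uses only Eqn.~\ref{absorb} for $\bar M$, and Lemma \ref{avg}. The lemma does not use the ring structure or the form of $F$. Any symmetric stochastic $P$ in Eqn.~\ref{mean} satisfies the hypotheses of Proposition \ref{prop} with the same $\gamma$. Excluding self-links replaces $\Pi$ by $(N\Pi-I)/(N-1)$, which lowers $\gamma$ as stated. For heterogeneous $\mu_i$, Steps 1--4 apply with $\mu$ replaced by $\mu_-$ or $\mu_+$ as each inequality requires. For the two other oscillators we must prove Eqn.~\ref{absorb}, with $M$ as in Proposition \ref{prop}.

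For Stuart-Landau oscillators write $z=Mu$, so that $\dot u=F(z)$. If $\beta>0$, the Hermitian form $E=\langle u^*,Mu\rangle$ satisfies
$$\dot E=2\langle|z|^2-|z|^4\rangle\le2-2\gamma E .$$
So $\beta|\langle u\rangle|$ is bounded in terms of $R_0$, and eventually by a constant independent of $R_0$. Take a site with $|u_i|=U=\|u\|\ge2\beta|\langle u\rangle|/\gamma$. As in Eqn.~\ref{dom}, ${\rm Re}(u_i^*z_i)\ge\gamma U^2/2$. Hence
$$\tfrac12\frac{d}{dt}|u_i|^2\le(1+|\omega|)U^2-\gamma^3U^4/8 ,$$
which gives Eqn.~\ref{absorb}. Moreover $F$ is odd, and the reversed flow $d|S|/dt=\kappa(|S|^2-1)|S|$ blows up from every point outside the unit circle. So the proof of Theorem \ref{fail} applies as well.

For FitzHugh-Nagumo oscillators write $x=Mu$ and $y=Mv$. If $\beta>0$, then $E=\langle u,Mu\rangle+\Phi^{-1}\langle v,Mv\rangle$ satisfies
$$\dot E=2\langle x^2-x^4/3+Ix+ay-by^2\rangle\le C-cE .$$
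This bounds $\beta|\langle u\rangle|$ and $\beta|\langle v\rangle|$ in the same way. Let $U=\max\{\|u\|,b\gamma\|v\|/4\}$ be large compared with these bounds. If the maximum is attained by $\sigma u_i$, Eqn.~\ref{dom} gives $\sigma x_i\ge\gamma U/2$, and so $\sigma\dot u_i\le C(1+U)-\gamma^3U^3/24$. If it is attained by $\sigma v_i$, then $\sigma y_i\ge2U/b$, and so $\sigma\dot v_i\le\Phi(|a|-U)$. In both cases $U$ decreases at a rate bounded below, which gives Eqn.~\ref{absorb}.

\end{document}
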